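\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}
\def\rn{\mathbb{R}^N}
\def\io{\int_\Omega}
\def\sob{W^{1,p}_{0}(\Omega)}
\def\sobl{W^{1,p}_{loc}(\Omega)}
\def\eps{\varepsilon}
\def\nn{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The threshold $p=N-1$ for singular equations with measure data]{Singular nonlinear elliptic equations with measure data: existence, uniqueness and the threshold $p=N-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirichlet problems modelled on
$$\begin{cases}
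-\Delta_p u = H(u)\mu & \text{in } \Omega,\\
u>0 &\text{in } \Omega,\\
u=0 &\text{on } \partial\Omega,
\end{cases}$$
where $\Omega\subset\rn$ is a bounded domain, $1<p<N$, and $\mu\ge0$ is a bounded measure with nontrivial diffuse part. No growth condition is imposed on $H$ at the origin. If $H$ is positive, continuous and non-increasing, there is exactly one renormalized solution. Our main result is that, in a Lipschitz domain, this is the only distributional solution if and only if $p=2$ or $p>N-1$. In all the other cases, whatever $H$ and $\mu$ are, the distributional solutions are dense among nonnegative functions for the convergence in measure, even if their truncations are required to have locally finite energy. For $p\neq2$, the same threshold decides whether distributional solutions are renormalized for every Leray--Lions operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

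The theory of singular elliptic equations grew out of the problem
\begin{equation}\label{lin}
-\Delta u=\frac{\mu}{u^\gamma}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $\gamma>0$ and $\mu\ge0$. Smooth data are treated in \cite{crt,lm} and integrable ones in \cite{bo}. When $\gamma>1$ the energy of a solution may be infinite near the boundary. Uniqueness can then be recovered from the linearity of the operator, see \cite{gmm} and, for distributional solutions with measure data in smooth domains, \cite{op}.

This paper deals with the nonlinear version of \eqref{lin}, that is
\begin{equation}\label{model}
-\Delta_p u=H(u)\mu\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $1<p<N$ and $\mu=\mu_d+\mu_c$ is a nonnegative bounded measure, split into its diffuse and concentrated parts with respect to the $p$-capacity.

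For $H(s)=s^{-\gamma}$ and Lebesgue data, uniqueness results in $\sobl$ are given in \cite{cst}. The work closest to ours is that of De Cave, Durastanti and Oliva \cite{ddo}. Assuming $H(s)\le Cs^{-\gamma}$ near zero, they construct a distributional solution. If $\gamma\le1$ they show that it is renormalized, and that it is the only renormalized solution when $H$ is non-increasing and $\mu_c=0$. The restriction $\gamma\le 1$ is still present in the survey \cite{op2}. For $H\equiv1$, the uniqueness of the renormalized solutions of \cite{dmop} with $\mu_c\ne0$ was proved very recently by Hara \cite{hara} and, for $p>2$, by De Filippis, Kuusi and Mingione \cite{dkm}.

None of these results says whether the \emph{distributional} solution of \cite{ddo} is unique. Already for $H\equiv1$ and $\mu\in L^1(\Omega)$, uniqueness is obtained by adding an entropy or renormalization condition to the equation \cite{b6,dmop}. The pathological solutions of Serrin \cite{serrin} and of Colombo and Tione \cite{ct} do not show that this is necessary here. Their truncations have infinite energy, so they are excluded by the way in which the boundary condition is formulated. For \eqref{model} we obtain the following answer.

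\begin{theorem}\label{intro}
Let $\Omega$ be a bounded Lipschitz domain, let $1<p<N$, let $H:(0,\infty)\to(0,\infty)$ be continuous and non-increasing, and let $\mu_d\neq0$. Then \eqref{model} has exactly one renormalized solution. It is the only distributional solution if and only if $p=2$ or $p>N-1$.
\end{theorem}

The first assertion removes from \cite[Theorem 3.4]{ddo} both the growth condition on $H$ and the assumption $\mu_c=0$. When $H(\infty)\mu_c\ne0$, its uniqueness part is a reduction to the theorem of \cite{hara}, which we use and do not reprove. The main contribution is the threshold $p=N-1$ between distributional and renormalized solutions. It is independent of \cite{hara,dkm}, it holds for general operators, and to our knowledge it is new even for $H\equiv1$. We also show that the extra requirement $|\nabla u|^{p-1}\in L^q_{loc}(\Omega)$ for some $q>1$ restores uniqueness at $p=N-1$, but not below.

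The threshold appears because a segment has zero $p$-capacity exactly when $p\le N-1$. In that range, flux can be carried along thin tubes on which $u$ is very large, at almost no cost for the truncations. We exploit this by convex integration. The tubes are inspired by the Mikado flows of \cite{ds,ms}, and the gain from oscillations with two unequal slopes is the mechanism behind \cite{ct}. For $p>N-1$, instead, the set where $u$ is large misses many small spheres, and we build test functions whose gradients live on those spheres. Cut-off functions adapted to good spheres were used for other purposes in \cite{bc,bs}.

The paper is organized as follows. Section \ref{sec:not} collects the tools and Section \ref{sec:main} contains the assumptions and the statements. In Section \ref{sec:prop} we derive some identities for renormalized solutions, which lead to existence and uniqueness in Section \ref{sec:eu}. Sections \ref{sec:pos} and \ref{sec:neg} treat the two sides of the threshold. Section \ref{sec:q} discusses solutions with better summability and records what remains open.

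\section{Notations and preliminaries}\label{sec:not}

Throughout, $\Omega\subset\rn$ is bounded, open and connected, and $1<p<N$. We let $T_k(s)=\max(-k,\min(s,k))$ and, for $s\ge0$,
$$G_k(s)=(s-k)^+,\qquad \pi_k(s)=\frac{T_k(G_k(s))}{k},\qquad\theta_k(s)=1-\pi_k(s).$$
We write $\operatorname{cap}_p$ for the variational $p$-capacity in $\rn$, and q.e.\ for ``outside a set of zero capacity''. Sobolev functions are identified with their quasi continuous representatives, and functions in $\sob$ are extended by zero. A measure is \emph{diffuse} if it vanishes on sets of zero capacity, and \emph{concentrated} if it is carried by such a set. A bounded diffuse measure belongs to $L^1(\Omega)+W^{-1,p'}(\Omega)$, see \cite{bgo}. We use the following standard facts.

\begin{itemize}
\item[(P1)] If $w_n$ is uniformly bounded and $w_n\rightharpoonup w$ in $\sobl$, then $w_n\to w$ in $L^1_{loc}(\Omega,\lambda)$ for every diffuse Radon measure $\lambda\ge0$. (Apply the above decomposition to $|w_n-w|$ times a cut-off function.)
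\item[(P2)] If $Z$ is compact and $\operatorname{cap}_p(Z)=0$, there are smooth functions $0\le\Psi\le1$, equal to $1$ near $Z$, with support arbitrarily close to $Z$ and arbitrarily small $W^{1,p}$ norm. A segment has zero capacity if $p\le N-1$. See \cite[Chapter 2]{hkm}.
\item[(P3)] If $D$ is bounded, $U\ge0$ and $\|T_k(U)\|^p_{L^{p^*}(D)}+\int_D|\nabla T_k(U)|^p\le Mk$ for $k\ge1$, then $U^{p-1}$ is bounded in $L^q(D)$ for $q<\frac N{N-p}$, and $|\nabla U|^{p-1}$ is bounded in $L^q(D)$ for $q<\frac N{N-1}$. The bounds depend on $U$ only through $M$ \cite[Lemmas 4.1, 4.2]{b6}.
\item[(P4)] Let $\Delta\Gamma=\delta_0$ and, for a bounded measure $\lambda$ on $\Omega$, let $\mathcal I\lambda=\nabla\Gamma*\lambda$. Then $\dv\mathcal I\lambda=\lambda$ and $\|\mathcal I\lambda\|_{L^1(\Omega)}\le C|\lambda|(\Omega)$. Moreover $\mathcal I\lambda_n\to\mathcal I\lambda$ in $L^1(\Omega)^N$ if $\lambda_n\to\lambda$ weakly$^*$ in $C(\overline\Omega)'$. (Approximate $\nabla\Gamma$ in $L^1_{loc}$ by continuous kernels.)
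\end{itemize}

Let $a:\Omega\times\rn\to\rn$ be a Carath\'eodory function such that, for some $\alpha,\beta>0$, a.e.\ $x$ and all $\xi\ne\xi'$,
\begin{equation}\label{ll}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad|a(x,\xi)|\le\beta|\xi|^{p-1},\qquad(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0.
\end{equation}
We recall some results of \cite{dmop} on the problem
\begin{equation}\label{frozen}
-\dv a(x,\nabla U)=\rho+\lambda\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,
\end{equation}
where $\rho$ is a bounded signed diffuse measure and $\lambda\ge0$ is bounded and concentrated. For a nonnegative $U$, being a renormalized solution means the following:
\begin{itemize}
\item $T_k(U)\in\sob$ for all $k$, and $|\nabla U|^{p-1}\in L^q(\Omega)$ for $q<\frac N{N-1}$;
\item $\io a(x,\nabla U)\cdot\nabla w=\io w\,d\rho$ for every bounded $w\in\sob$ vanishing on some $\{U>k\}$;
\item $\frac1t\,a(x,\nabla U)\cdot\nabla U\chi_{\{t<U<2t\}}\to\lambda$ narrowly as $t\to\infty$.
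\end{itemize}
The stability theorem \cite[Theorem 3.4]{dmop} contains the next statement.

\begin{lemma}\label{stab}
Write $\rho=f-\dv F$ with $f\in L^1(\Omega)$, $F\in L^{p'}(\Omega)^N$, and let $0\le h_n\in L^\infty(\Omega)$ converge narrowly to $\lambda$. Let $U_n\in\sob$ be the weak solution with datum $T_n(f)-\dv F+h_n$. Then there is a renormalized solution $U$ of \eqref{frozen} such that, along a subsequence, $T_k(U_n)\to T_k(U)$ in $\sob$ for every $k$.
\end{lemma}

We say that $(\mathrm U_\lambda)$ holds if \eqref{frozen} has only one renormalized solution for every $\rho$. This is true for every $a$ if $\lambda=0$ (\cite{bgo}, \cite[Section 10]{dmop}). It is true for every $\lambda$ if $a$ is linear \cite[Theorem 10.1]{dmop}, if $a(x,\xi)=|\xi|^{p-2}\xi$ \cite[Theorem 1]{hara}, or if $p>2$, $\Omega$ is Lipschitz and $a$ is strongly monotone and asymptotically homogeneous in the sense of \cite[(1.2)--(1.4) and Theorem 1]{dkm}.

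\section{Main assumptions and results}\label{sec:main}

We study the problem
\begin{equation}\label{pb}
-\dv a(x,\nabla u)=H(u)\mu\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
We always assume that $a$ satisfies \eqref{ll}, that $\mu\ge0$ is a bounded Radon measure with $\mu_d\ne0$, and that $H:(0,\infty)\to(0,\infty)$ is continuous with
\begin{equation}\label{h}
H(0):=\liminf_{s\to0}H(s)\in(0,\infty],\qquad H(\infty):=\lim_{s\to\infty}H(s)\in[0,\infty).
\end{equation}
In the spirit of \cite{cst,gmm}, the boundary condition is understood as
\begin{equation}\label{bc}
T_k(G_\eps(u))\in\sob\qquad\forall k,\eps>0.
\end{equation}
If $0<u<\infty$ a.e., these truncations define $\nabla u$ and a quasi continuous representative of $u$ with values in $[0,\infty]$. We abbreviate
$$\sigma=a(x,\nabla u),\quad e=\sigma\cdot\nabla u,\quad\nu_d=H(u)\mu_d,\quad\nu_c=H(\infty)\mu_c,\quad\Lambda_t=\frac1t\,e\,\chi_{\{t<u<2t\}}\,dx.$$
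We denote by $\mathcal W(u)$ the set of bounded $w\in W^{1,p}(\Omega)$ which have compact support in $\Omega$ and vanish a.e.\ on $\{u>k\}$ for some $k$.

\begin{defin}\label{defd}
A function $u$ with $0<u<\infty$ a.e.\ is a \emph{distributional solution} to \eqref{pb} if \eqref{bc} holds, $|\nabla u|^{p-1}\in L^1_{loc}(\Omega)$, $H(u)\in L^1_{loc}(\Omega,\mu_d)$ and
\begin{equation}\label{dis}
\io\sigma\cdot\nabla\varphi=\io\varphi\,d\nu_d+\io\varphi\,d\nu_c\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
\end{defin}

\begin{defin}\label{defr}
A distributional solution is \emph{locally renormalized} if $T_k(u)\in\sobl$ for all $k$ and
\begin{equation}\label{ren1}
\io\sigma\cdot\nabla w=\io w\,d\nu_d\qquad\forall w\in\mathcal W(u).
\end{equation}
It is a \emph{renormalized solution} if in addition
\begin{equation}\label{ren2}
\lim_{t\to\infty}\io\varphi\,d\Lambda_t=\io\varphi\,d\nu_c\qquad\forall\varphi\in C_b(\Omega).
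\end{equation}
\end{defin}

\begin{remark}\label{compare}
In \cite{ddo} one has $H(s)\le Cs^{-\gamma}$ near zero, and \eqref{bc} is replaced by the stronger condition
\begin{equation}\label{bcddo}
T_k(u)^{\frac{\tau-1+p}p}\in\sob\quad\forall k>0,\qquad\tau=\max(1,\gamma).
\end{equation}
For such $H$, the renormalized solutions and all the solutions that we construct satisfy \eqref{bcddo}. Hence our results also hold for distributional solutions in the sense of \cite{ddo}. If $\gamma\le1$, Definition \ref{defr} is equivalent to the definition of renormalized solution given there (Lemma \ref{energy}).
\end{remark}

\begin{theorem}\label{teoeu}
Problem \eqref{pb} has a renormalized solution. It is unique if $H$ is non-increasing and $(\mathrm U_\lambda)$ holds for $\lambda=H(\infty)\mu_c$. The last condition is satisfied by every $a$ if $H(\infty)\mu_c=0$, and by the $p$-laplacian for every $\mu$.
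\end{theorem}

For the next result we need the following condition, which every Lipschitz domain satisfies:
\begin{equation}\label{thick}
\liminf_{r\to0}\,r^{p-N}\operatorname{cap}_p(B_r(x)\setminus\Omega)>0\qquad\forall x\in\partial\Omega.
\end{equation}

\begin{theorem}\label{teopos}
Let $u$ be a distributional solution to \eqref{pb}, and assume one of the following:
\begin{itemize}
\item[i)] $p>N-1$;
\item[ii)] $p=N-1$ and $|\nabla u|^{p-1}\in L^q_{loc}(\Omega)$ for some $q>1$;
\item[iii)] $p=2$ and $a(x,\xi)=\xi$.
\end{itemize}
Then $u$ is locally renormalized. If \eqref{thick} holds, $u$ is a renormalized solution.
\end{theorem}

\begin{theorem}\label{teoneg}
Let $p\le N-1$. Assume that $p\ne2$, or that $p=2$ and $a(x,\xi)=(2+\sin\log|\xi|)\xi$. Then every measurable $f:\Omega\to[0,\infty)$ is the limit in measure of distributional solutions to \eqref{pb} which are not renormalized. These solutions are locally bounded away from zero and their truncations belong to $\sobl$.
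\end{theorem}

Theorem \ref{intro} is a special case of these three results. The last one shows that ii) does not extend below $N-1$.

\begin{theorem}\label{teoq}
Let $p<N-1$, $p\ne2$. There are $q>1$ and a compactly supported function $\phi\ge0$, $\phi\not\equiv0$, such that
$$T_k(\phi)\in W^{1,p}(\rn)\ \ \forall k>0,\qquad|\nabla\phi|^{p-1}\in L^q(\rn),\qquad\Delta_p\phi=0\ \text{ in }\mathcal D'(\rn).$$
Consequently, for every $\Omega$ and $H$ there is a diffuse $\mu$ for which \eqref{model} has infinitely many distributional solutions with $|\nabla u|^{p-1}\in L^q(\Omega)$.
\end{theorem}

\begin{remark}
Some assumption like \eqref{thick} is needed in Theorem \ref{teopos}, for a well-known reason. Take $H\equiv1$, $\mu=dx$ and $\Omega=B_1\setminus\{0\}$. A renormalized solution in $B_1$ with datum $\mu+\delta_0$ is a distributional solution in $\Omega$ with datum $\mu$, and it violates \eqref{ren2}.
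\end{remark}

\section{Some properties of renormalized solutions}\label{sec:prop}

We will verify \eqref{ren1} through the following criterion.

\begin{lemma}\label{crit}
A distributional solution with $T_k(u)\in\sobl$ for all $k$ is locally renormalized provided that, for every $w\in\mathcal W(u)$,
\begin{equation}\label{ineq}
\Big|\io\sigma\cdot\nabla w-\io w\,d\nu_d\Big|\le\|w\|_{\infty}\,\nu_c(\supp w).
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta>0$, choose a compact set $Z\subset\Omega$ of zero capacity with $\nu_c(\Omega\setminus Z)<\eta$, and $\Psi_j\to0$ as in (P2). The functions $w(1-\Psi_j)$ vanish near $Z$ and converge to $w$ in $W^{1,p}(\Omega)$. Their gradients vanish outside $\{w\ne0\}$, where $|\sigma|^{p'}$ is integrable. Applying \eqref{ineq} to them and using (P1), we find that the left hand side of \eqref{ineq} is at most $\eta\|w\|_\infty$.
\end{proof}

\begin{lemma}\label{prop}
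Let $u$ be locally renormalized.
\begin{itemize}
\item[i)] Each $T_k(u)$ is a weak supersolution, $u$ is locally bounded away from zero, and
\begin{equation}\label{cacc}
\int_{\{u<k\}}e\,\zeta^p\le C(p,\alpha,\beta)\,k^p\io|\nabla\zeta|^p\qquad\text{for }0\le\zeta\in\sob.
\end{equation}
\item[ii)] If $w\in\sob$ is bounded, vanishes on some $\{u>k\}$, and $|\sigma|\in L^{p'}(\{w\ne0\})$, then $w\in L^1(\Omega,\nu_d)$ and \eqref{ren1} holds for $w$.
\item[iii)] For every $\eps>0$ there is a bounded diffuse measure $\lambda_\eps\ge0$, carried by $\Omega$, such that for all bounded $\varphi\in W^{1,p}_{loc}(\rn)$ and $t>\eps$
\begin{gather}
\int\varphi\,d\lambda_\eps=\lim_{h\to0^+}\frac1h\int_{\{\eps<u<\eps+h\}}e\,\varphi,\label{level}\\
\int_{\{u>\eps\}}\theta_t(u)\,\sigma\cdot\nabla\varphi=\int_{\{u>\eps\}}\theta_t(u)\varphi\,d\nu_d+\int\varphi\,d\Lambda_t-\int\varphi\,d\lambda_\eps.\label{star}
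\end{gather}
\item[iv)] $u$ is finite q.e., and $|\nabla G_\eps(u)|^{p-1}\in L^q(\Omega)$ for $q<\frac N{N-1}$. As $t\to\infty$, $\Lambda_t$ converges weakly$^*$ on $\overline\Omega$ to a measure $\lambda_\infty$ which equals $\nu_c$ in $\Omega$, and
\begin{equation}\label{whole}
-\dv(\sigma\chi_{\{u>\eps\}})=\chi_{\{u>\eps\}}\nu_d+\lambda_\infty-\lambda_\eps\quad\text{in }\mathcal D'(\rn).
\end{equation}
In particular $u$ is renormalized if and only if $\lambda_\infty(\partial\Omega)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take $w=h^{-1}T_h((k-u)^+)\varphi$ with $0\le\varphi\in C^1_c(\Omega)$, and let $h\to0$. This gives $-\dv a(x,\nabla T_k(u))\ge0$, and the lower bound follows from the weak Harnack inequality \cite{t}. The choice $w=(k-u)^+\zeta^p$ and Young's inequality give \eqref{cacc} for $\zeta\in C^1_c(\Omega)$. Fatou's Lemma extends it to $\sob$.

ii) We may suppose $w\ge0$. Let $\varphi_j\in C_c^\infty(\Omega)$ converge to $w$ in $\sob$ and q.e., and use $\min(w,\varphi_j^+)\in\mathcal W(u)$ in \eqref{ren1}. The left hand side converges, since the gradients vanish a.e.\ on $\{w=0\}$. On the right we apply first Fatou's Lemma and then dominated convergence.

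iii) Apply ii) to $w=h^{-1}T_h(G_\eps(u))\theta_t(u)\varphi$ and let $h\to0$. Since $\nu_d(\{u>\eps\})<\infty$, the limit in \eqref{level} exists, and \eqref{star} holds with this limit in place of its last integral. The limit is a nonnegative functional of $\varphi$. By \eqref{star} it is continuous along uniformly bounded sequences converging in $W^{1,p}_{loc}(\rn)$. Hence on smooth functions it is given by a measure $\lambda_\eps$ on $\overline\Omega$, which is diffuse by (P2), and the representation extends to all $\varphi$ by density. The function $\varphi=1-\pi_{\eps/2}(u)$ vanishes on $\{u>\eps\}$ and equals $1$ q.e.\ outside $\Omega$. Thus $\lambda_\eps(\partial\Omega)=0$.

iv) With $\varphi=1$, \eqref{star} gives $\Lambda_t(\Omega)\le\lambda_\eps(\Omega)$. Hence $\pi_t(u)\to0$ in $\sob$, so that $u<\infty$ q.e. Summing over dyadic $t$ we also get $\io|\nabla T_k(G_\eps(u))|^p\le Ck$ for $k\ge1$, and (P3) applies. We can now let $t\to\infty$ in \eqref{star} for smooth $\varphi$, which gives the convergence of $\Lambda_t$ and \eqref{whole}. Finally, subtracting \eqref{ren1} with $w=\theta_t(u)\varphi$ from \eqref{dis}, we obtain
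\begin{equation}\label{band}
\io\varphi\,d\Lambda_t=\io\varphi\,d\nu_c+\io\pi_t(u)\varphi\,d\nu_d-\io\pi_t(u)\,\sigma\cdot\nabla\varphi\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
Thus $\lambda_\infty=\nu_c$ in $\Omega$, and \eqref{ren2} is equivalent to the convergence of the total masses.
\end{proof}

\begin{lemma}\label{energy}
Let $u$ be a renormalized solution. If $S$ is Lipschitz, zero near the origin and constant near infinity, then
\begin{equation}\label{enid}
\io e\,S'(u)=\io S(u)\,d\nu_d+S(\infty)\,\nu_c(\Omega).
\end{equation}
In particular
\begin{equation}\label{apriori}
\int_{\{\eps<u<\eps+k\}}e\le k\,\mu(\Omega)\sup_{[\eps,\infty)}H\qquad\forall k,\eps>0.
\end{equation}
If $H(s)\le Cs^{-\gamma}$ near zero, then \eqref{bcddo} holds. If moreover $\gamma\le1$, Definition \ref{defr} is equivalent to \cite[Definition 3.1]{ddo}.
\end{lemma}

\begin{proof}
For \eqref{enid}, take $w=S(u)\theta_t(u)$ in Lemma \ref{prop} ii) and let $t\to\infty$. The choice $S=T_k\circ G_\eps$ gives \eqref{apriori}. Under the growth condition, the choice $S=(T_k\circ G_\eps)^\tau$ bounds $T_k(G_\eps(u))^{(\tau-1+p)/p}$ in $\sob$ uniformly in $\eps$, which gives \eqref{bcddo}. If $\gamma\le1$ we thus have $T_k(u)\in\sob$. Then Lemma \ref{prop} ii) allows all the test functions $S(u)\varphi$ of \cite{ddo}, with $S$ Lipschitz and compactly supported and $\varphi\in\sob$ bounded. The converse follows from \cite[Lemma 3.3]{ddo}.
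\end{proof}

\section{Proof of the existence and uniqueness result}\label{sec:eu}

\begin{proof}[Proof of Theorem \ref{teoeu}: existence]
The function $H_n(s)=H(s+\frac1n)$ is bounded. By the case $\gamma=0$ of \cite[Theorem 3.4]{ddo}, problem \eqref{pb} with $H_n$ in place of $H$ has a renormalized solution $u_n$. We attach the index $n$ to the corresponding quantities.

By \eqref{cacc}, $T_k(u_n)$ is bounded in $\sobl$, and \eqref{apriori} holds for $u_n$ with the same right hand side. By (P3), $u_n^{p-1}$ is bounded in $L^1(\Omega)$ and $\sigma_n$ is bounded in $L^q_{loc}(\Omega)^N$ for some $q>1$. Along a subsequence, $u_n$ converges a.e.\ to a function $u\ge0$ which satisfies \eqref{bc} and is finite q.e. By (P1) we may assume that $u_n\to u$ also $\mu_d$-a.e. The measures $-\dv a(x,\nabla T_k(u_n))$ are nonnegative, hence locally uniformly bounded. For a weakly convergent sequence this implies the a.e.\ convergence of the gradients along a subsequence \cite[Theorem 2.1]{bm}. Therefore $\nabla u_n\to\nabla u$ a.e.\ and $\sigma_n\to\sigma$ in $L^1_{loc}(\Omega)^N$.

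If $u\equiv0$, Fatou's Lemma gives $\io H(0)\varphi\,d\mu_d\le\lim_n\io\sigma_n\cdot\nabla\varphi=0$ for $0\le\varphi\in C^1_c(\Omega)$, contrary to $\mu_d\ne0$. So $u\not\equiv0$. As $\Omega$ is connected, the weak Harnack inequality for $T_1(u_n)$ yields $u_n\ge c_\omega>0$ on each $\omega\subset\subset\Omega$, for large $n$. Thus $H_n(u_n)\to H(u)$ $\mu_d$-a.e.\ and locally boundedly, and $u$ is a distributional solution.

Let $w\in\mathcal W(u)$ and let $\varphi\in C^1_c(\Omega)$ satisfy $\varphi\ge\chi_{\supp w}$. Since $w\theta_t(u_n)\in\mathcal W(u_n)$,
$$\Big|\io\theta_t(u_n)\sigma_n\cdot\nabla w-\io w\,\theta_t(u_n)H_n(u_n)\,d\mu_d\Big|\le\|w\|_\infty\io\varphi\,d\Lambda_{n,t}.$$
Here $\theta_t(u_n)\sigma_n\rightharpoonup\theta_t(u)\sigma$ in $L^{p'}_{loc}(\Omega)^N$. We express the last integral by \eqref{band}; as $n\to\infty$ and then $t\to\infty$, it tends to $\io\varphi\,d\nu_c$. Taking the infimum over $\varphi$ we get \eqref{ineq}, so $u$ is locally renormalized.

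Finally, \eqref{enid} for $u_n$ with $S=\pi_t$ and Fatou's Lemma give $\Lambda_t(\Omega)\le\io\pi_t(u)\,d\nu_d+\nu_c(\Omega)$. Hence $\lambda_\infty(\overline\Omega)\le\nu_c(\Omega)$, and $u$ is renormalized by Lemma \ref{prop} iv).
\end{proof}

The measure $H(u)\mu_d$ may be infinite. To prove uniqueness we cut the solutions at two small levels, and we check that the error made at the lower one disappears.

\begin{proof}[Proof of Theorem \ref{teoeu}: uniqueness]
Let $u,v$ be renormalized solutions, $0<\delta<\eps$, $U=G_\eps(u)$ and $V=G_\delta(v)$. By \eqref{star} with $t$ large and Lemma \ref{prop} iv), $U$ and $V$ are renormalized solutions of \eqref{frozen} with $\lambda=H(\infty)\mu_c$ and with diffuse parts
$$\rho_1=\chi_{\{u>\eps\}}H(u)\mu_d-\lambda^u_\eps,\qquad\rho_2=\chi_{\{v>\delta\}}H(v)\mu_d-\lambda_\delta^v.$$
Note that, by \eqref{apriori}, shifting the levels does not affect the limit in \eqref{ren2}.

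Let $U_n,V_n$ be given by Lemma \ref{stab} with the same $h_n$. By $(\mathrm U_\lambda)$, along a subsequence $U_n\to U$ and $V_n\to V$ q.e., and the gradients converge a.e. We test the difference of the equations with $T_1((U_n-V_n)^+)$. The terms with $h_n$ cancel and the remaining data converge in total variation, so Fatou's Lemma yields
$$\int_{\{0<U-V<1\}}(a(x,\nabla U)-a(x,\nabla V))\cdot(\nabla U-\nabla V)\le\io T_1((U-V)^+)\,d(\rho_1-\rho_2).$$
On $\{U>V\}$ we have $u>\eps$ and $u>v$, hence $H(u)\le H(v)$. Setting $\zeta=\pi_{\eps/2}(u)\in\sob$, the right hand side is therefore at most
\begin{equation}\label{err}
H(\eps)\,\mu_d(\{v\le\delta\})+\io\zeta^p\,d\lambda^v_\delta.
\end{equation}
The first term tends to zero with $\delta$, because $v>0$ q.e. By \eqref{level}, the second is the right derivative at $\delta$ of the nondecreasing function
$$E(s)=\int_{\{v<s\}}a(x,\nabla v)\cdot\nabla v\,\zeta^p.$$
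By \eqref{cacc}, $\int_0^sE'\le E(s)\le Cs^p$. Since $p>1$, \eqref{err} tends to zero along some sequence $\delta_j\to0$. By Fatou's Lemma and \eqref{ll}, $\nabla U=\nabla v$ a.e.\ on $\{0<U-v<1\}$.

Let now $z_k=T_1((T_k(U)-T_k(v))^+)$ for $k\ge2$. We have just shown that $|\nabla z_k|\le|\nabla v|\chi_{\{k-1<v<k\}}$. By \eqref{apriori} this is bounded in $L^p(\Omega)$, and so it tends to zero in $L^1(\Omega)$. Since $0\le z_k\le T_1(U)$, we have $z_k\in\sob$, and Poincar\'e's inequality gives $z_k\to0$ in $L^1(\Omega)$. Hence $U\le v$, that is $u\le v+\eps$. We let $\eps\to0$ and exchange $u$ and $v$.
\end{proof}

\section{Distributional solutions above the threshold}\label{sec:pos}

Only Lipschitz test functions are allowed in \eqref{dis}, and $\sigma$ is merely integrable where $u$ is large. We therefore need Lipschitz approximations of $w$ whose gradients avoid that set.

\begin{lemma}\label{approx}
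Let $p\ge N-1$. Let $\ell=\infty$ if $p>N-1$, and let $1<\ell<\infty$ if $p=N-1$. Let $w,z\in W^{1,p}(\rn)$, where $w$ is bounded with compact support and $wz=0$ a.e., and set $E=\{z\ge1\}$. Then there are Lipschitz functions $w_n$, supported within distance $2^{2-n}$ of $\supp w$, such that
$$\|w_n\|_\infty\le\|w\|_\infty,\qquad w_n\rightharpoonup w\ \text{ in }W^{1,p}(\rn),\qquad\|\nabla w_n\|_{L^\ell(E)}\to0.$$
\end{lemma}

\begin{proof}
Assume $\|w\|_\infty=1$. Fix $j\ge1$ and $\delta=2^{-j}$. Put $\kappa=0$, $M_j=1$ if $p>N-1$, and $\kappa=\delta^{\ell+1}$, $M_j=j^{p-1}$ if $p=N-1$. We claim that, if $\Sigma$ is a sphere of radius between $\delta$ and $2\delta$ and $z\in W^{1,p}(\Sigma)$, then
\begin{equation}\label{sphere}
\mathcal H^{N-1}(E\cap\Sigma)>\kappa\delta^{N-1}\quad\Longrightarrow\quad\int_\Sigma(|z|^p+\delta^p|\nabla z|^p)\,d\mathcal H^{N-1}\ge\frac{c\,\delta^{N-1}}{M_j}.
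\end{equation}
To see this, rescale to the unit sphere. If $p>N-1$, use the embedding of $W^{1,p}$ in $L^\infty$. If $p=N-1$, use Trudinger's inequality $\|z\|_{L^s}\le Cs^{1-1/p}\|z\|_{W^{1,p}}$ \cite{t2} with $s=j$, and note that $\kappa^{1/j}=2^{-\ell-1}$.

Let $\{x_i\}$ be a maximal $\delta$-separated subset of $\rn$. The balls $B_i=B_\delta(x_i)$ cover $\rn$, and the balls $6B_i$ have bounded overlap. Let
$$I_i=\{r\in(\delta,2\delta):\ \mathcal H^{N-1}(E\cap\partial B_r(x_i))\le\kappa\delta^{N-1}\}.$$
Call $i$ \emph{good} if $|I_i|\ge\delta/2$. If $i$ is not good, call it \emph{void} if $w=0$ on at least half of $2B_i$, and \emph{bad} otherwise. For a bad $i$, the function $z$ vanishes on half of $2B_i$. Integrating \eqref{sphere} over $r\in(\delta,2\delta)\setminus I_i$ and using Poincar\'e's inequality, we get $\delta^N\le CM_j\delta^p\int_{2B_i}|\nabla z|^p$. Hence the union $A_j$ of the balls $6B_i$ with $i$ bad satisfies
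\begin{equation}\label{bad}
2^{jp}|A_j|\le CM_j.
\end{equation}

For a good $i$ set $\eta_i(x)=|I_i\cap(|x-x_i|,\infty)|/|I_i|$. For the other indices use the same formula with $(\delta,2\delta)$ in place of $I_i$. Then $\psi_i=\eta_i/\sum_h\eta_h$ is a partition of unity, $\psi_i=0$ outside $2B_i$, and $|\nabla\psi_i|\le C/\delta$. Let $c_i$ be the mean of $w$ over $2B_i$ if every $h$ with $2B_h\cap2B_i\ne\emptyset$ is good, and let $c_i=0$ otherwise. Define $W_j=\sum_ic_i\psi_i$. Then $|W_j|\le1$, $W_j$ is supported within distance $4\delta$ of $\supp w$, and
$$W_j-w=\sum_i(c_i-w)\psi_i,\qquad\nabla W_j=\sum_i(c_i-w)\nabla\psi_i.$$
If $2B_i$ meets some $2B_h$ with $h$ bad, then $2B_i\subset A_j$. If not, either $c_i$ is the mean of $w$, or $c_i=0$ and $6B_i$ contains some $2B_h$ with $h$ void. In both cases $\int_{2B_i}|w-c_i|^p\le C\delta^p\int_{6B_i}|\nabla w|^p$. Consequently
\begin{equation}\label{wj}
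2^j|W_j-w|+|\nabla W_j|\le g_j+C2^j\chi_{A_j},\qquad\text{with }\|g_j\|_{L^p}\le C.
\end{equation}
By \eqref{bad}, $W_j\to w$ in $L^p(\rn)$.

Next, up to a null set, $\nabla W_j(x)\ne0$ only if $|x-x_h|\in I_h$ for some good $h$. At most $C\delta^{-N}$ indices $h$ are involved, and so
$$|E\cap\{\nabla W_j\ne0\}|\le C\kappa.$$
If $p>N-1$ we simply take $w_n=W_n$. If $p=N-1$ we have $\int_E|\nabla W_j|^\ell\le C\delta^{-\ell}\kappa=C2^{-j}$, and we take $w_n=\frac1n\sum_{j=n+1}^{2n}W_j$. This sequence is bounded in $W^{1,p}(\rn)$ by \eqref{wj}, because
$$\int\Big(\frac1n\sum_{j=n+1}^{2n}2^j\chi_{A_j}\Big)^p\le\frac{2^p}{n^p}\sum_{j=n+1}^{2n}2^{jp}|A_j|\le\frac C{n^p}\sum_{j=n+1}^{2n}j^{p-1}\le C.$$
In the first inequality we used that a sum of distinct powers of $2$ is at most twice its largest term.
\end{proof}

The next lemma prevents concentrated mass from hiding on the boundary. Rescaling at typical points of a singular measure is also used, for another purpose, in \cite{hara}.

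\begin{lemma}\label{bdry}
If \eqref{thick} holds, every locally renormalized solution is renormalized.
\end{lemma}

\begin{proof}
Suppose that $\lambda_\infty(\partial\Omega)>0$. Since $\lambda_1(\partial\Omega)=0$, the Besicovitch differentiation theorem gives $x\in\partial\Omega$ such that
$$\lambda_1(B_r(x))=o\big(\lambda_\infty(B_r(x))\big),\qquad\lambda_\infty(B_r(x))\ge cr^N\qquad\text{as }r\to0.$$
Let $U=G_1(u)$, extended by zero, and $F(r)=r^{-1}\int_{B_r(x)}|\nabla U|^{p-1}$. A radially non-increasing cut-off function $\varphi$ centered at $x$, with small support, satisfies $\int\varphi\,d\lambda_1\le\frac12\int\varphi\,d\lambda_\infty$. Hence \eqref{whole} gives $\lambda_\infty(B_r(x))\le CF(2r)$ for small $r$. In particular $F(r)\ge cr^N$, and so there are $r_j\to0$ with $F(8r_j)\le8^{N+1}F(r_j)$.

Define $L_j$ by $L_j^{p-1}r_j^{N-p}=F(r_j)$, and let $U_j(y)=U(x+r_jy)/L_j$. Then
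\begin{equation}\label{norm}
\int_{B_1}|\nabla U_j|^{p-1}=1,\qquad\int_{B_8}|\nabla U_j|^{p-1}\le C,\qquad\eps_j:=\frac{\lambda_1(B_{4r_j}(x))}{F(r_j)}\to0.
\end{equation}
Fix $\zeta\in C^1_c(B_4)$ with $\chi_{B_2}\le\zeta\le1$. Let $S\ge0$ be Lipschitz, non-increasing and zero near infinity. Testing \eqref{star}, for $\eps=1$ and $t$ large, with $S(U_j)\zeta^p$ written in the original variables, we obtain
$$\alpha\int|S'(U_j)||\nabla U_j|^p\zeta^p\le p\beta\int S(U_j)|\nabla U_j|^{p-1}\zeta^{p-1}|\nabla\zeta|+S(0)\eps_j.$$
By monotone convergence this remains true if $S$ only tends to zero at infinity. Choose $d_j\to0^+$ with $\eps_j\le d_j^{p-1}$. Taking $S(s)=(k-s)^+$, and then $S(s)=(d_j+s)^{1-p}$ together with Young's inequality, we get
$$\int_{B_2}|\nabla T_k(U_j)|^p\le Ck\quad\forall k>0,\qquad\int_{B_2}\big|\nabla\log(1+U_j/d_j)\big|^p\le C.$$
By \eqref{thick}, $U_j$ vanishes q.e.\ on a subset of $B_1$ of capacity at least $c>0$. For functions $f$ vanishing on such a set we have Maz'ya's inequality $\|f\|_{L^{p^*}(B_2)}\le C\|\nabla f\|_{L^p(B_2)}$ \cite{maz}. Thus the second estimate implies that $U_j\to0$ in measure on $B_2$. By the first,
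$$|B_2\cap\{|\nabla U_j|>\eta\}|\le|B_2\cap\{U_j\ge k\}|+Ck\eta^{-p}\qquad\forall k,\eta>0,$$
so $\nabla U_j\to0$ in measure as well. By (P3), $|\nabla U_j|^{p-1}$ is equi-integrable on $B_2$. This contradicts the first identity in \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teopos}]
By Lemma \ref{bdry} it suffices to prove the first assertion. In case iii), $\nabla u\in L^1_{loc}(\Omega)^N$ and Poincar\'e's inequality for the truncations give $u\in W^{1,1}_{loc}(\Omega)$. So $u$ is superharmonic, and superharmonic functions are locally renormalized solutions \cite{kkt}.

Consider cases i) and ii), with $\ell=q'$ in the latter. Suppose first that $w\in\mathcal W(u)$ vanishes outside $\{\eps\le u\le k\}$. Let $\zeta\in C^1_c(\Omega)$ equal $1$ on a neighborhood $\omega$ of $\supp w$, and apply Lemma \ref{approx} with
$$z=\zeta\,\big(\theta_{\eps/2}(u)+\pi_k(u)\big).$$
By mollification, the Lipschitz functions $w_n$ are admissible in \eqref{dis} for large $n$. On $\omega\setminus E$ we have $\eps/2<u<2k$, so $|\sigma|\in L^{p'}(\omega\setminus E)$. On $E$ we have $\nabla w=0$ a.e., and $\int_E\sigma\cdot\nabla w_n\to0$. Therefore $\io\sigma\cdot\nabla w_n\to\io\sigma\cdot\nabla w$. Moreover $\io w_n\,d\nu_d\to\io w\,d\nu_d$ by (P1), and $\limsup_n|\io w_n\,d\nu_c|\le\|w\|_\infty\nu_c(\supp w)$. This proves \eqref{ineq} for such $w$.

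In particular we can take $w=\min(G_\eps(u),(2k-u)^+)\varphi$, with $\eps<k$ and $\varphi\in C^1_c(\Omega)$, $0\le\varphi\le1$. This gives
$$\int_{\{\eps<u<k\}}e\,\varphi\le\int_{\{k<u<2k\}}e\,\varphi+k\io|\sigma||\nabla\varphi|+k\,(\nu_d+\nu_c)(\supp\varphi).$$
Letting $\eps\to0$ we find that $T_k(u)\in\sobl$ for every $k$. We may now repeat the previous argument with $z=\zeta\pi_k(u)$. It gives \eqref{ineq} for all $w\in\mathcal W(u)$, and Lemma \ref{crit} concludes the proof.
\end{proof}

\section{Distributional solutions if $p\le N-1$}\label{sec:neg}

In this section the assumptions of Theorem \ref{teoneg} are in force. From now on $m=p-1$. The first lemma says that a sawtooth function can absorb a fixed fraction of a large constant flux.

\begin{lemma}\label{saw}
There are $\vartheta\in(0,1)$, $c_0,C_0>0$ and an unbounded set $\mathcal S\subset[0,\infty)$ with the following property. For every open rectangular box $D\subset\Omega$ and every unit vector $\nn$ there is a continuous piecewise affine function $\psi_D\ge0$, zero outside $D$, with $|\nabla\psi_D|\le C_0$ and
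\begin{equation}\label{gain}
\int_D\big|c_0s^m\nn+a(x,\xi)-a(x,\xi+s\nabla\psi_D)\big|\le\vartheta c_0s^m|D|+C_0\int_D|\xi|^m
\end{equation}
for all $s\in\mathcal S$ and all measurable $\xi:D\to\rn$. If $p\ne2$ one can take $\mathcal S=[0,\infty)$.
\end{lemma}

\begin{proof}
We first find $b>0$ and $\vartheta_1,\vartheta_2\ge0$ such that $b\vartheta_1+\vartheta_2<1+b$ and
\begin{equation}\label{two}
\begin{aligned}
|c_0s^m\nn-a(x,\xi+s\nn)|&\le\vartheta_1c_0s^m+C|\xi|^m,\\
|c_0s^m\nn-a(x,\xi-bs\nn)|&\le\vartheta_2c_0s^m+C|\xi|^m.
\end{aligned}
\end{equation}
Let $p\neq2$. As $m\ne1$, there is $b>0$ with $8\beta b^m<\alpha b$. Set
$$c_0=\frac{8\beta^2}\alpha,\qquad\vartheta_1=1-\frac\alpha{4c_0},\qquad\vartheta_2=1+\frac{2\beta b^m}{c_0},$$
so that $b\vartheta_1+\vartheta_2<1+b$. If $|\xi|\le\kappa s$, with $\kappa>0$ small, then \eqref{ll} gives
$$a(x,\xi+s\nn)\cdot\nn\ge\tfrac\alpha2s^m,\qquad|a(x,\xi+s\nn)|\le2\beta s^m,\qquad|a(x,\xi-bs\nn)|\le2\beta b^ms^m.$$
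Since $c_0^2-\alpha c_0+4\beta^2\le(c_0-\alpha/4)^2$, \eqref{two} follows. If $|\xi|>\kappa s$, both left hand sides of \eqref{two} are at most $C|\xi|^m$.

Let $p=2$. The map $a(\xi)=(2+\sin\log|\xi|)\xi$ is Lipschitz, and it satisfies \eqref{ll} because $s(2+\sin\log s)$ is increasing. Take $\mathcal S=\{\exp(\frac\pi2+2\pi j):j\in\mathbb N\}$ and $b=\exp(\pi)$. For $s\in\mathcal S$ we have $a(s\nn)=3s\nn$ and $a(-bs\nn)=-bs\nn$. So \eqref{two} holds with $c_0=3$, $\vartheta_1=0$, $\vartheta_2=1+b/3$.

Now fix $\vartheta\in(\frac{b\vartheta_1+\vartheta_2}{1+b},1)$. Let $g\ge0$ be periodic, with slope $1$ on a fraction $\frac b{1+b}$ of the period and slope $-b$ on the rest. Set
$$\psi_D(x)=\min\big(\delta g(x\cdot\nn/\delta),\ \dist(x,\rn\setminus D)\big).$$
Outside a boundary layer of width $C\delta$ we apply \eqref{two}. In the layer the integrand of \eqref{gain} is at most $C(s^m+|\xi|^m)$. Hence \eqref{gain} holds for a small $\delta$ independent of $s$ and $\xi$.
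\end{proof}

We call $(v,R)$ a \emph{relaxed solution} if $v$ is finite a.e.\ and locally bounded below by positive constants, $T_k(v)\in\sobl$ for all $k$, $|\nabla v|^m\in L^1_{loc}(\Omega)$, $R\in L^1(\Omega)^N$, and
\begin{equation}\label{relax}
-\dv\big(a(x,\nabla v)+R\big)=H(v)\mu_d+H(\infty)\mu_c\quad\text{in }\mathcal D'(\Omega).
\end{equation}

\begin{lemma}\label{step}
Let $(v,R)$ be a relaxed solution with $\|R\|_{L^1}<\rho$. Let $k,\eta>0$ and $0\le g\in L^1_{loc}(\Omega)$. Then there is a relaxed solution $(v+\phi,R')$, where $\phi\ge0$ is Lipschitz with compact support in $\Omega$, such that
$$\|R'\|_{L^1}<\vartheta\rho,\qquad\io|\nabla\phi|^m\le C\rho,\qquad\|\nabla T_k(\phi)\|_{L^p}+\int_{\{\phi>0\}}g<\eta.$$
The constant $C$ depends only on $p$, $c_0$, $C_0$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be small.

\emph{Step 1: moving the error into thin tubes.} Choose $\bar R=\sum_iy_i\nn_i\chi_{Q_i}$ with $\|R-\bar R\|_{L^1}<\eps$. Here the $Q_i$ are finitely many cubes with disjoint closures contained in $\Omega$, $y_i>0$, and $\nn_i$ is a unit vector parallel to an edge of $Q_i$. Cut $Q_i$, of side $r_i$, into $L^{N-1}$ equal columns parallel to $\nn_i$. For large $s\in\mathcal S$, place in each column a coaxial box $D$ of length $r_i$, whose square cross section has area $y_i(r_i/L)^{N-1}/(c_0s^m)$. Let $P=c_0s^m\nn_i$ on these boxes and $P=0$ elsewhere. Then $\|P\|_{L^1}=\|\bar R\|_{L^1}$.

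The measure $\dv\bar R$ is carried by the bases of the columns. As $s\to\infty$, $\dv P$ converges weakly$^*$ to the measure obtained by moving the mass of each base to its center. As $L\to\infty$, the latter converges to $\dv\bar R$. By (P4) we can thus fix $L$ so that, for all large $s\in\mathcal S$, the field $R_1=R-\bar R+\mathcal I(\dv\bar R-\dv P)$ satisfies
$$\dv(P+R_1)=\dv R,\qquad\|R_1\|_{L^1}\le2\eps.$$

\emph{Step 2: lifting the tubes above the level $k$.} The union $Z$ of the axes of the columns does not depend on $s$. It has zero capacity because $p\le N-1$, and so $|Z|=\mu_d(Z)=0$. Fix a compact neighborhood of $Z$ in $\Omega$, on which $v\ge c>0$. By (P2) we can choose $\Psi$, equal to $1$ near $Z$ and with support $F$ in that neighborhood, such that
$$\|k\nabla\Psi\|_{L^p}+\io|k\nabla\Psi|^m+\int_F(g+|\nabla v|^m)+\mu_d(F)\sup_{[c,\infty)}H<\eps.$$

\emph{Step 3: oscillating.} Fix $s$ so large that $\Psi=1$ on all the boxes. With $\psi_D$ given by Lemma \ref{saw} for the direction of $P$ in $D$, set
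$$\phi=k\Psi+s\sum_D\psi_D,$$
$$R'=P+R_1+a(x,\nabla v)-a(x,\nabla v+\nabla\phi)-\mathcal I\big((H(v+\phi)-H(v))\mu_d\big).$$
Then $(v+\phi,R')$ is a relaxed solution. Since $\psi_D\ge0$, we have $T_k(\phi)=k\Psi$. Moreover $\io|\nabla\phi|^m\le\eps+C\|P\|_{L^1}$. Using \eqref{gain} on the boxes and \eqref{ll} on the rest of $F$, we obtain $\|R'\|_{L^1}\le\vartheta\|R\|_{L^1}+C'\eps$, with $C'$ independent of $\eps$. All the claims follow for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoneg}]
Let $u$ be a renormalized solution. Take a smooth positive function $f_1$ and $\zeta\in C^1_c(\Omega)$, $0\le\zeta\le1$, such that
$$v_0=(1-\zeta)T_1(u)+\zeta f_1\in\sobl$$
is as close to $f$ in measure as we wish. The function $H(v_0)-H(u)$ is bounded. By Lemma \ref{prop} iv), the field
$$R_0=a(x,\nabla u)-a(x,\nabla v_0)-\mathcal I\big((H(v_0)-H(u))\mu_d\big)$$
is integrable in $\Omega$. So $(v_0,R_0)$ is a relaxed solution.

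Fix $\rho>\|R_0\|_{L^1}$ and $\eta>0$. Iterating Lemma \ref{step} we find relaxed solutions $(v_n,R_n)$, with $v_n=v_{n-1}+\phi_n$, such that
$$\|R_n\|_{L^1}<\vartheta^n\rho,\qquad\io|\nabla\phi_n|^m\le C\vartheta^{n-1}\rho,$$
$$\|\nabla T_n(\phi_n)\|_{L^p}+\int_{\{\phi_n>0\}}(1+|\nabla v_0|^p)<2^{-n}\eta.$$
Almost every point lies in finitely many of the sets $\{\phi_n>0\}$. Hence $v=\lim v_n$ is finite a.e., at almost every point $v_n=v$ for large $n$, and $|\{v\ne v_0\}|<\eta$.

Let $\Phi$ be Lipschitz on $[0,\infty)$ and constant on $[k,\infty)$. On $\{v_n<k\}$ all of $\phi_1,\dots,\phi_n$ are smaller than $k$, and therefore
\begin{equation}\label{sum}
|\nabla\Phi(v_n)|\le|\nabla\Phi(v_0)|+\|\Phi'\|_\infty\Big(|\nabla v_0|\chi_{\{v\ne v_0\}}+\sum_{j\ge1}|\nabla T_k(\phi_j)|\Big).
\end{equation}
The term in parentheses belongs to $L^p(\Omega)$, since $|\nabla T_k(\phi_j)|\le|\nabla T_j(\phi_j)|$ for $j\ge k$. Thus $\Phi(v_n)\rightharpoonup\Phi(v)$ in $\sobl$, and $\Phi(v)\in\sob$ whenever $\Phi(v_0)\in\sob$. It follows that $T_k(v)\in\sobl$, that $v$ satisfies \eqref{bc}, and that it satisfies \eqref{bcddo} if $u$ does.

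We have $\nabla v=\nabla v_n$ a.e.\ on $\{v=v_n\}$, so $\nabla v_n\to\nabla v$ a.e. By the geometric decay above, $(|\nabla v_0|+\sum_j|\nabla\phi_j|)^m\in L^1_{loc}(\Omega)$. Hence $a(x,\nabla v_n)\to a(x,\nabla v)$ in $L^1_{loc}(\Omega)^N$. By (P1) and monotonicity $v_n\to v$ $\mu_d$-a.e., and $H(v_n)$ is locally uniformly bounded because $v_n\ge v_0$. Passing to the limit in \eqref{relax}, we see that $v$ is a distributional solution.

Distributional solutions of this kind are therefore dense. On the other hand, by \eqref{apriori} and (P3), all renormalized solutions lie in a set $\{f\ge0:\io f^{p-1}\le C\}$. This set is closed and nowhere dense for the convergence in measure, and the proof is complete.
\end{proof}

\section{Some remarks when the flux has better summability}\label{sec:q}

To prove Theorem \ref{teoq} we make the previous construction quantitative, working only with piecewise constant fields. Let $p<N-1$, $p\ne2$ and $A(\xi)=|\xi|^{p-2}\xi$.

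We need a \emph{nozzle}. This is a divergence free field $J$ on the cube $(0,1)\times(-\frac12,\frac12)^{N-1}$, constant on each of finitely many polyhedra and tangent to the lateral faces, with
$$J_1=1\ \text{ on }\{x_1=0\},\qquad J_1=2^{N-1}\chi_{(-1/4,1/4)^{N-1}}\ \text{ on }\{x_1=1\}.$$
To build it, cut the cube into $N-1$ slabs orthogonal to the $x_1$ axis. In each slab halve the width of the flow in one variable $x_i$, by means of a piecewise affine stream function of $(x_1,x_i)$.

We will fix, in this order, $\eps>0$ small, an integer $L$ large, $M\geq1$, an integer $\ell_0\geq2$ large, and $r_0\in(0,1)$ small. A \emph{cell} is an open cube $Q$ of side $r\le r_0$, together with two vectors $\xi,R$ and a number $Y>0$, such that $R$ is parallel to an edge of $Q$, $|R|\le Y$ and $|\xi|^m\le MY$. We set
$$K_Q=\log\frac1r,\qquad\widehat Y=\max\Big(Y,\ (Yr^{N-1})^{-\frac p{N-1-p}}\Big)\ge r^{-p},\qquad W(Q)=Y\widehat Y^{\eta}|Q|,$$
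where $\eta>0$ is chosen last.

\begin{lemma}\label{cell}
The parameters can be fixed so that the following holds, with constants $C$ and $\vartheta_*<1$ independent of the cell. For each cell there are a Lipschitz function $\phi_Q\ge0$ and a field $R'$, both zero outside $Q$, and disjoint cells $(Q',\xi',R'_{Q'},Y')$ in $Q$, of side at most $r/L$, such that:
\begin{itemize}
\item[i)] $\xi+\nabla\phi_Q=\xi'$ and $R'=R'_{Q'}$ on each $Q'$, and $R'=0$ a.e.\ outside these cells;
\item[ii)] $\big(A(\xi+\nabla\phi_Q)+R'-A(\xi)-R\big)\chi_Q$ is divergence free in $\rn$;
\item[iii)] $|\{\phi_Q>0\}|+\int|\nabla T_{K_Q}(\phi_Q)|^p+\int|\nabla\phi_Q|^{m(1+\eta)}\le CW(Q)$;
\item[iv)] $\sum W(Q')\le\vartheta_*W(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.} Cut $Q$ into $L^{N-1}$ columns of width $h=r/L$, parallel to $R$. Let $\ell\ge\ell_0$ be the least integer for which $d=2^{-\ell}h$ and $\bar Y=2^{\ell(N-1)}Y$ satisfy $\bar Yd^p\ge1$. It exists because $p<N-1$. At both ends of each column place $\ell$ consecutive coaxial nozzles, of sides $2^{-i}h$ for $0\le i<\ell$, and join the two innermost ones by a tube of width $d$. We obtain a field $P$, equal to $2^{\ell(N-1)}R$ in the tubes and zero outside tubes and nozzles, with $\dv P=\dv(R\chi_Q)$.

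Each tube is a row of cubes of side $d$. Let $T$ be the union of the tubes without their first and last cubes, and let $F$ be the union of the tubes widened to width $3d$. Then $\bar Y|T|\le Y|Q|$ and $\bar Y|F|\le3^{N-1}Y|Q|$. Define $s$ by $c_0s^m=2^{\ell(N-1)}|R|$, and set
$$\phi_Q=K_Q\Big(1-\frac{\dist_\infty(\cdot,T)}d\Big)^++s\sum_{D}\psi_D,\qquad R'=P+A(\xi)-A(\xi+\nabla\phi_Q).$$
Here $\dist_\infty$ refers to the maximum norm in the axes of $Q$, and $D$ runs over the cubes of $T$. All the $\psi_D$ are rescaled copies of a single function given by Lemma \ref{saw}. The function $\phi_Q$ vanishes outside $F$, and ii) holds.

\emph{Gain in $L^1$.} If $\ell_0$ is large then $|\xi|^m\le\eps\bar Y$. If $r_0$ is small then $(K_Q/d)^m\le K_Q^mr\bar Y\le\eps\bar Y$. So on $F$ we have $|\xi+\nabla\phi_Q|^m+|R'|\le C_1\bar Y$, with $C_1\ge1$ depending only on $N$ and $p$. We take $M=C_1/\eps$. Define $Y'=|R'|+\eps\bar Y$ on $F$, $Y'=\|J\|_\infty2^{i(N-1)}Y$ on the nozzles of side $2^{-i}h$, and $Y'=0$ elsewhere. On $F$ and on the nozzles we then have $|R'|\le Y'$ and $|\xi+\nabla\phi_Q|^m\le MY'$.

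We use \eqref{gain} on $T$, and $|R'|\le|P|+C\eps\bar Y$ on $F\setminus T$. The nozzles and the end cubes of the tubes contribute at most $CY|Q|/L$ to the integral of $Y'$. Thus, with $C_2=C_2(N,p)$,
\begin{equation}\label{mass}
\int_QY'\le\big(\vartheta+C_2\eps+C_2/L\big)Y|Q|=:\vartheta'Y|Q|,
\end{equation}
and we choose $\eps$ and $L$ so that $\vartheta'<1$. From now on constants may depend on all the parameters except $\eta$.

\emph{The new cells.} Since $\bar Yd^{N-1}=Yh^{N-1}$, the minimality of $\ell$ gives $\bar Y\le C\widehat Y$. The set $F$ and the nozzles split into convex polyhedra $\Pi$ on which $\nabla\phi_Q$, $R'$ and $Y'$ are constant. Each $\Pi$ is congruent to one of finitely many fixed polyhedra dilated by a factor $d'$, where $d'$ is $d$ or the side of the nozzle. On $\Pi$ we have
$$Y'\le C\widehat Y,\qquad Y'(d')^{N-1}\ge cYr^{N-1}.$$
Fill $\Pi$, up to a null set, with the maximal cubes $Q'$ of a dyadic grid having an axis parallel to $R'$. These are the new cells, and i) holds.

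The cubes of side $r'$ lie within distance $Cr'$ of $\partial\Pi$, so $\sum_{Q'\subset\Pi}|Q'|(d'/r')^{1/2}\le C|\Pi|$. Moreover $\widehat{Y'}\le C\widehat Y(d'/r')^\kappa$, where $\kappa=\frac{p(N-1)}{N-1-p}$. For $\eta\le\frac1{2\kappa}$, Jensen's inequality gives
$$\sum_{Q'\subset\Pi}|Q'|\,\widehat{Y'}^{\eta}\le C_3^\eta\,\widehat Y^\eta|\Pi|,$$
with $C_3$ independent of $\eta$. By \eqref{mass}, iv) holds with $\vartheta_*=C_3^\eta\vartheta'$, which is less than $1$ for small $\eta$.

Finally we prove iii), with $\eta$ now fixed. Since $\bar Y\ge d^{-p}\ge1$, its three terms are at most $CY|Q|$, $CK_Q^pY|Q|$ and $C\bar Y^\eta Y|Q|$. It remains to note that $1+K_Q^p\le Cr^{-p\eta}\le C\widehat Y^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoq}]
Let $\phi_0\ge0$ be a nonzero continuous piecewise affine function with compact support, and let $R_0=-A(\nabla\phi_0)$. Fill the polyhedra of its support, as above, with maximal dyadic cubes of side at most $r_0$. With $\xi=\nabla\phi_0$, $R=R_0$ and $Y=\|\nabla\phi_0\|^m_\infty$, these cubes are the cells of the first generation, and their weights $W$ have a finite sum. We apply Lemma \ref{cell} repeatedly. The cells of generation $n$ are disjoint, have side at most $r_0L^{1-n}$, and have total weight at most $C\vartheta_*^n$.

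Set $q=1+\eta$ and $\phi=\phi_0+\sum_Q\phi_Q$, the sum being over all generations. By iii), almost every point lies in finitely many sets $\{\phi_Q>0\}$, and $(\sum_Q|\nabla\phi_Q|)^m\in L^q(\rn)$. For fixed $k$ only finitely many cells have $K_Q<k$, so iii) also gives $\sum_Q|\nabla T_k(\phi_Q)|\in L^p(\rn)$. Arguing as in \eqref{sum}, we find that $T_k(\phi)\in W^{1,p}(\rn)$ and $\nabla\phi=\nabla\phi_0+\sum_Q\nabla\phi_Q$ a.e.

Let $\xi_n$ be this sum of gradients stopped at generation $n$, and let $R_n$ be the sum of the fields $R'$ produced by that generation. By i) and ii), $\dv(A(\xi_n)+R_n)=0$ and $\|R_n\|_{L^1}\le C\vartheta_*^n$. By dominated convergence, $\Delta_p\phi=0$.

For the last assertion, let $u$ be the $p$-capacitary potential in $\Omega$ of a closed ball $\overline B\subset\Omega$, and let $\mu=-\Delta_pu/H(1)$. This measure is diffuse and carried by $\partial B$, and $u=1$ on $\overline B$. After a translation and a dilation, $\supp\phi\subset B$. Then $u+t\phi$ is a distributional solution to \eqref{model} for every $t\ge0$.
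\end{proof}

\begin{remark}
Renormalized solutions satisfy $|\nabla u|^{p-1}\in L^q_{loc}(\Omega)$ for \emph{all} $q<\frac N{N-1}$. By Theorem \ref{teopos}, when $p\ge N-1$ and \eqref{thick} holds, this property characterizes them among distributional solutions. For $p<N-1$ the exponent that we obtain in Theorem \ref{teoq} is only slightly larger than $1$. We do not determine the largest exponent for which uniqueness fails in that range. Nor does Theorem \ref{teoneg} cover linear operators with measurable coefficients.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021).

\bibitem{b6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, Ann. Scuola Norm. Sup. Pisa 22 (1995).

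\bibitem{bgo} L. Boccardo, T. Gallou\"et, L. Orsina, Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).

\bibitem{bm} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992).

\bibitem{bo} L. Boccardo, L. Orsina, Semilinear elliptic equations with singular nonlinearities, Calc. Var. Partial Differential Equations 37 (2010).

\bibitem{bc} M. Briane, J. Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, J. Differential Equations 260 (2016).

\bibitem{cst} A. Canino, B. Sciunzi, A. Trombetta, Existence and uniqueness for $p$-Laplace equations involving singular nonlinearities, NoDEA 23 (2016).

\bibitem{ct} M. Colombo, R. Tione, Non-classical solutions of the $p$-Laplace equation, arXiv:2201.07484.

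\bibitem{crt} M. G. Crandall, P. H. Rabinowitz, L. Tartar, On a Dirichlet problem with a singular nonlinearity, Comm. Partial Differential Equations 2 (1977).

\bibitem{dmop} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, Renormalized solutions of elliptic equations with general measure data, Ann. Scuola Norm. Sup. Pisa 28 (1999).

\bibitem{ds} S. Daneri, L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 224 (2017).

\bibitem{ddo} L. M. De Cave, R. Durastanti, F. Oliva, Existence and uniqueness results for possibly singular nonlinear elliptic equations with measure data, NoDEA 25 (2018); arXiv:1709.06042.

\bibitem{dkm} C. De Filippis, T. Kuusi, G. Mingione, SOLA are unique, preprint, arXiv:2612.27173.

\bibitem{gmm} D. Giachetti, P. J. Mart\'inez-Aparicio, F. Murat, Definition, existence, stability and uniqueness of the solution to a semilinear elliptic problem with a strong singularity at $u=0$, arXiv:1606.07267.

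\bibitem{hara} T. Hara, Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data, preprint, arXiv:2612.27972.

\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen, O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

\bibitem{kkt} T. Kilpel\"ainen, T. Kuusi, A. Tuhola-Kujanp\"a\"a, Superharmonic functions are locally renormalized solutions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{lm} A. C. Lazer, P. J. McKenna, On a singular nonlinear elliptic boundary-value problem, Proc. Amer. Math. Soc. 111 (1991).

\bibitem{maz} V. G. Maz'ya, Sobolev Spaces, Springer, 1985, Chapter 10.

\bibitem{ms} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, Ann. PDE 4 (2018).

\bibitem{op} F. Oliva, F. Petitta, Finite and infinite energy solutions of singular elliptic problems: existence and uniqueness, J. Differential Equations 264 (2018).

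\bibitem{op2} F. Oliva, F. Petitta, Singular elliptic PDEs: an extensive overview, arXiv:2409.00482.

\bibitem{serrin} J. Serrin, Pathological solutions of elliptic differential equations, Ann. Scuola Norm. Sup. Pisa 18 (1964).

\bibitem{t} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967).

\bibitem{t2} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967).

\end{thebibliography}

\end{document}
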